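\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UHF}{\mathcal{Q}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\tl}{\vartriangleleft}

\title{An Effros--Handelman--Shen theorem for Cuntz semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise, by a short list of axioms, the almost divisible semigroups which are Cuntz semigroups of unital inductive limits of one-dimensional noncommutative CW complexes. This solves the range problem for the Cuntz semigroup on the class of separable unital C*-algebras of stable rank one which absorb the universal UHF algebra, with no restriction on ideals or projections.
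\end{abstract}

\section*{Introduction}

The {\it Cuntz semigroup} $\Cu(A)$ of a C*-algebra $A$ goes back to Joachim Cuntz \cite{Cuntz}, and received its present form from Coward, Elliott and Ivanescu \cite{CEI}. It records the ideals of $A$, its quasitraces and, in stable rank one, the projections over all of its quotients. It is the basis of Robert's classification of a large class of non-simple inductive limits \cite{Robert}. The {\it range problem} asks for axioms describing the ordered monoids $\Cu(A)$, as $A$ runs through a given class of algebras.

The model for an answer is the theorem of Effros, Handelman and Shen \cite{EHS}, which leads to a description of the Cuntz semigroups of AF algebras \cite[Section 5.5]{APT}. For simple algebras which absorb the Jiang--Su algebra, one combines Elliott's range theorem \cite{Elliott} with the computation of Brown, Perera and Toms \cite{BPT}. For limits of interval algebras, Vilalta \cite{Vilalta} gave a local characterisation in the style of Shen \cite{Shen}. In the other direction, Antoine, Perera, Robert and Thiel \cite{APRT} discovered that stable rank one forces a strong form of Riesz interpolation on $\Cu(A)$. To our knowledge, no converse has been available which allows both an arbitrary ideal lattice and a shortage of projections.

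In this paper, we prove such a converse. If a countably based $\Cu$-semigroup with a compact order unit is unperforated and almost divisible, then three known consequences of stable rank one suffice to realise it: almost algebraic order, weak cancellation, and the existence of infima over which addition distributes. The realising algebra is an inductive limit of one-dimensional noncommutative CW complexes (Theorem~\ref{thm:main}). For unital algebras of stable rank one which absorb the universal UHF algebra $\UHF$, all of these conditions are also necessary (Corollary~\ref{cor:uhf}).

Our method comes from the theory of {\it proximity lattices}. Following Jung and S\"underhauf \cite{JS}, van Gool \cite{vG} presents a space by a finitary structure with an idempotent relation, and takes relations as morphisms. His {\it canonical extension} places round ideals and round filters in a single ordered set, as open and closed elements, where a closed element lies below an open one exactly when the filter meets the ideal. We carry this idea over from lattices to monoids. Section~\ref{sec:rep} presents a $\Cu$-semigroup by pairs of a round ideal and a round filter. In Section~\ref{sec:fun}, the two halves of such a pair become coordinates on a polyhedral cone, where they can be subtracted and averaged. In Section~\ref{sec:real}, we read off the vertices and edges of the required complexes from these cones.

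\section{Representing Cuntz semigroups}\label{sec:rep}

\subsection{Definitions and examples}

We write $\N=\{0,1,\dots\}$. In an ordered set, $x\ll y$ means that every increasing sequence with supremum above $y$ has a term above $x$.

\begin{dfn}
A {\bf $\Cu$-semigroup} is a partially ordered commutative monoid $S$ with least element $0$, such that increasing sequences have suprema, every element is the supremum of a $\ll$-increasing sequence, and addition preserves $\ll$ and suprema of increasing sequences.

It is {\bf countably based} if it has a countable subset (a {\bf basis}) which contains, for all $x\ll y$, some $z$ with $x\ll z\ll y$. A {\bf unit} is an element $u\neq0$ such that $u\ll u$ and $\sup_k ku$ is the largest element of $S$. We call $S$ {\bf almost divisible} if for $x'\ll x$ and $k\geq1$ there is $z$ with $kz\leq x$ and $x'\leq(k+1)z$, and {\bf divisible} if one can always solve $kz=x$.
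\end{dfn}

\begin{dfn}
A {\bf dimension $\Cu$-semigroup} is a countably based $\Cu$-semigroup satisfying the following axioms.
\begin{enumerate}
\item[(D1)] (almost algebraic order) If $x'\ll x\leq y$, there is $z$ with $x'+z\leq y\leq x+z$.
\item[(D2)] (weak cancellation) If $x+z\ll y+z$, then $x\leq y$.
\item[(D3)] (inf-semilattice order) Binary infima exist, and $(x\wedge y)+z=(x+z)\wedge(y+z)$.
\item[(D4)] (unperforation) If $kx\leq ky$ for some $k\geq1$, then $x\leq y$.
\end{enumerate}
\end{dfn}

For a C*-algebra $A$, the $\Cu$-semigroup $\Cu(A)$ consists of the Cuntz classes of positive elements in the stabilisation of $A$. A $*$-homomorphism induces an additive map which preserves the order, $\ll$, and suprema of increasing sequences. We refer to \cite{APT} for background, and use the following results.

\begin{fact}\label{fact:sr1}
If $A$ is separable and has stable rank one, then $\Cu(A)$ is countably based \cite{APT}, and satisfies {\rm(D1)}, {\rm(D2)} \cite{RW} and {\rm(D3)} \cite[Theorem 3.8]{APRT}.
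\end{fact}

\begin{fact}[\cite{CEI}, Theorem 2]\label{fact:lim}
The functor $\Cu$ preserves sequential inductive limits. Explicitly, let $A=\varinjlim A_k$, and write $[g]$ for the image in $\Cu(A)$ of $g\in\Cu(A_k)$.
\begin{enumerate}
\item If $s\ll t$ in $\Cu(A)$, there are $k$ and $g\in\Cu(A_k)$ with $s\ll[g]\leq t$.
\item If $g',g,h\in\Cu(A_k)$ satisfy $g'\ll g$ and $[g]\leq[h]$, then $g'\ll h$ holds in some $\Cu(A_l)$, $l\geq k$.
\end{enumerate}
\end{fact}

We describe our building blocks by combinatorial data. An element of a finite set $V$ is identified with the corresponding basis vector of $\Q^V$.

\begin{dfn}
A {\bf complex} $\Gamma$ consists of finite sets $V$ and $E$ of {\bf vertices} and {\bf edges}, a vector $d\in\N^V$ with positive entries, and vectors $\partial_0e,\partial_1e\in\N^V$ for $e\in E$, such that
\[ d_e:=d\cdot\partial_0e=d\cdot\partial_1e>0. \]
We put $\delta_e:=\partial_1e-\partial_0e$. The C*-algebra $A_\Gamma$ consists of those
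\[ (a,f)\in\bigoplus_{v\in V}M_{d_v}\oplus\bigoplus_{e\in E}C([0,1],M_{d_e}) \]
for which $f_e(i)$, $i=0,1$, is the block diagonal matrix in which each $a_v$ occurs $(\partial_ie)_v$ times, in a fixed order.
\end{dfn}

The algebra $A_\Gamma$ is a unital one-dimensional noncommutative CW complex, and up to isomorphism all of them have this form. These algebras and their inductive limits have stable rank one (cf.\ \cite{Robert}).

\begin{dfn}
A {\bf function} $\phi$ on $\Gamma$ consists of a vector $\phi^V\in\Q^V$ and bounded maps $\phi_e:[0,1]\to\mathbb{R}$ with $\phi_e(i)=\phi^V\cdot\partial_ie$ for $i=0,1$. It is {\bf linear} if all $\phi_e$ are affine. It is a {\bf rank function} if all its values lie in $\N$ and all $\phi_e$ are lower semicontinuous. We write
\[ \phi\sq\psi\iff\phi^V\leq\psi^V\text{ and }\sup\phi_e\leq\inf\psi_e\text{ for all }e\in E. \]
\end{dfn}

\begin{fact}[\cite{APS}, Sections 3 and 4]\label{fact:rank}
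Taking pointwise ranks identifies $\Cu(A_\Gamma)$ with the monoid which is defined like that of the rank functions, but with arbitrary values in $\N\cup\{\infty\}$. Order and addition are pointwise.
\end{fact}

Suprema in $\Cu(A_\Gamma)$ are pointwise, and restriction to a vertex or an edge preserves $\ll$. Hence $\ll$ can be tested on each vertex and edge separately. It follows that every element is the supremum of a $\ll$-increasing sequence of rank functions. It also follows that rank functions satisfy $g\ll h$ if and only if $g^V\leq h^V$ and, for each $e$, every point of $[0,1]$ has a neighbourhood on which $\sup g_e\leq\inf h_e$. In particular, $g\sq h$ implies $g\ll h$.

\subsection{Presentations and isomorphisms}

\begin{dfn}
A {\bf presentation} of a $\Cu$-semigroup $S$ is a commutative monoid $P$, with a relation $\prec$ which is compatible with addition and satisfies ${\prec}\circ{\prec}={\prec}$, and with a monoid homomorphism $x\mapsto[x]$ into $S$, such that
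\begin{enumerate}
\item[(P1)] if $x\prec y$, then $[x]\ll[y]$;
\item[(P2)] if $s\ll t$ in $S$, there are $x\prec y$ with $s\leq[x]$ and $[y]\leq t$;
\item[(P3)] if $x'\prec x$, $[x]\leq[y]$ and $y\prec y'$, then $x'\prec y'$.
\end{enumerate}
\end{dfn}

\begin{exa}\label{exa:lim}
Let $A=\varinjlim A_{\Gamma_k}$. Take the algebraic direct limit of the monoids of rank functions, and let $g\prec h$ mean that $g\ll h$ in some $\Cu(A_{\Gamma_k})$. By Fact~\ref{fact:lim}, this is a presentation of $\Cu(A)$.
\end{exa}

Presenting Cuntz semigroups by monoids with an auxiliary relation is a technique of \cite{APT}. As for proximity lattices \cite[Section 1.2]{vG}, an isomorphism can be specified by a relation between presentations.

\begin{lem}\label{lem:iso}
Let $P$ and $P'$ be presentations of $S$ and $S'$. Let $\tl$ be a transitive relation on the disjoint union of the two `sides' $P$ and $P'$, such that
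\begin{enumerate}
\item if $x\prec y$, then $x\tl y$;
\item if $x'\prec x\tl y\prec y'$ all lie on one side, then $x'\prec y'$;
\item if $x\prec y$, there are $z\prec z'$ on the other side with $x\tl z$ and $z'\tl y$;
\item if $x\tl z$ and $x'\tl z'$, with $x,x'$ on one side and $z,z'$ on the other, then $x+x'\tl z+z'$.
\end{enumerate}
Then there is an isomorphism of ordered monoids $S\to S'$. It sends $[x]$ to $[z]$ whenever $x\prec x$ in $P$, $z\prec z$ in $P'$, and $x\tl z\tl x$.
\end{lem}

\begin{proof}
Call a sequence $x_1\prec x_2\prec\cdots$ on either side a chain, with value $\sup[x_n]$. Every element $s$ is a value. Indeed, write $s=\sup s_n$ with $s_n\ll s_{n+1}$, and choose $x_n\prec z_n\prec y_n$ with $s_n\leq[x_n]$ and $[y_n]\leq s_{n+1}$. Then $(z_n)$ is a chain by (P3), and its value is $s$.

Preorder the set of all chains by putting $(x_n)\leq(y_n)$ if for each $n$ there is $m$ with $x_n\tl y_m$. For chains on the same side, (1) and (2) show that we may replace $\tl$ by $\prec$ here. By (P1) and (P3), the condition then says that $\sup[x_n]\leq\sup[y_n]$.

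Given a chain $(x_n)$, use (3) to choose $z_n\prec z''_n\prec z'_n$ on the other side, with $x_n\tl z_n$ and $z'_n\tl x_{n+1}$. By (2), $(z''_n)$ is a chain, and it is equivalent to $(x_n)$. Matching the values of equivalent chains therefore defines an order isomorphism. It is additive by (4). For the last statement, consider constant chains.
\end{proof}

\subsection{Round ideals and round filters}

From here until Theorem~\ref{thm:main}, we fix an almost divisible dimension $\Cu$-semigroup $S$ with a unit $u$.

\begin{dfn}
A {\bf cut} $\xi$ is a pair of sequences in $S$ of the form
\[ \lo\xi_1\ll\lo\xi_2\ll\cdots\ll\up\xi_2\ll\up\xi_1. \]
Cuts are added termwise, and $0$ and $u$ are regarded as constant cuts. We put $[\xi]:=\sup_n\lo\xi_n$. We write $\xi\prec\eta$ if $\up\xi_n\leq\lo\eta_n$ for some $n$; equivalently, if $\up\xi_n\ll\lo\eta_n$ for all large $n$.
\end{dfn}

The lower sequence generates a round ideal of $(S,\ll)$ and the upper sequence generates a round filter. Thus $\xi\prec\eta$ says that the filter of $\xi$ meets the ideal of $\eta$, which is the polarity of \cite[Section 2.2]{vG}. If $s\ll t$, repeated interpolation gives a cut all of whose terms lie between $s$ and $t$.

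\begin{lem}\label{lem:cuts}
The relation $\prec$ on cuts is transitive and compatible with addition. Every cut satisfies $0\prec\xi\prec ku$ for some $k$. Moreover:
\begin{enumerate}
\item If $k\xi+\zeta\prec k\eta+\zeta$ and $k\geq1$, then $\xi\prec\eta$.
\item Let $a_i,b_i,c_j,d_j$ be cuts, indexed by non-empty finite sets, with $d_j\prec c_j$ and $a_i+d_j\prec b_i+c_j$ for all $i,j$. Then there is a cut $\zeta$ with $a_i\prec b_i+\zeta$ and $\zeta+d_j\prec c_j$ for all $i,j$.
\item If $\xi\prec\eta$ and $k\geq1$, there is a cut $\zeta$ with $\xi\prec(k+1)\zeta$ and $k\zeta\prec\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertions follow directly from the definitions.

(1) For large $n$ we have $k\up\xi_n+\up\zeta_n\ll k\lo\eta_n+\up\zeta_n$. Apply (D2) and (D4).

(2) Choose $n$ such that all the hypotheses hold at index $n$ with $\ll$. By (D1), there are $z_j$ with
\[ \up d_{j,n+1}+z_j\leq\lo c_{j,n}\leq\up d_{j,n}+z_j. \]
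Then $\up a_{i,n}+\up d_{j,n}\ll\lo b_{i,n}+z_j+\up d_{j,n}$, so $\up a_{i,n}\leq\lo b_{i,n}+z_j$ by (D2). For $z:=\bigwedge_jz_j$, axiom (D3) gives $\up a_{i,n}\leq\lo b_{i,n}+z$. Hence there is $z'\ll z$ with $\up a_{i,n+1}\leq\lo b_{i,n}+z'$ for all $i$. Take any cut between $z'$ and $z$.

(3) Choose $n$ with $\up\xi_n\ll\lo\eta_n$, and then $z$ with $kz\leq\lo\eta_n$ and $\up\xi_n\leq(k+1)z$. There is $z'\ll z$ with $\up\xi_{n+1}\leq(k+1)z'$. Again, take a cut between $z'$ and $z$.
\end{proof}

\begin{rem}[On the use of pairs]
In $S$ itself, $x\ll y$ and $x\ll z$ need not imply $x\ll y\wedge z$. Attaching a round filter to each element is what makes the two-sided interpolation in (2) possible. Jung and S\"underhauf similarly pair an open set with a compact set in order to obtain a self-dual structure \cite[Section 6]{JS}.
\end{rem}

We now fix a countable set $\Xi$ of cuts, and let $P$ be the free commutative monoid on $\Xi$. Each element of $P$ determines a cut, so $\prec$ and $[\,\cdot\,]$ are defined on $P$. We require that $\Xi$ contains $u$, a cut between any two basis elements $s\ll t$, and a witness $\zeta$ for every instance of Lemma~\ref{lem:cuts}(2) and (3) with data in $P$. Such a set is obtained by closing off in countably many steps. Then $P$ is a presentation of $S$: idempotence of $\prec$ follows from Lemma~\ref{lem:cuts}(2), (P2) follows from the choice of $\Xi$, and (P1) and (P3) follow from $\lo\xi_n\leq[\xi]\leq\up\xi_n$.

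\section{Open and closed functions}\label{sec:fun}

All cones and polytopes below are taken over $\Q$. We use standard facts about them, for which see \cite{Schrijver}: Farkas' lemma, Fourier--Motzkin elimination, and Gordan's lemma that the integer points of a polyhedral cone form a finitely generated monoid. We will also use the following observation.
\begin{enumerate}
\item[$(*)$] If a linear form takes integer values at the integer points of a polyhedral cone $F\subseteq\Q^I$, then it agrees on $F$ with a form that has integer coefficients.
\end{enumerate}
Indeed, these points generate the group $\Z^I\cap\operatorname{span}F$, which is a direct summand of $\Z^I$.

\subsection{Definition}

\begin{dfn}
A {\bf fragment} $\Phi=(X,R)$ consists of a finite set $X\subseteq\Xi$ containing $u$, and a finite set $R$ of pairs $(a,b)\in\N^X\times\N^X$ with $a\prec b$. We require that $R$ contains $(u,u)$ and, for each $\xi\in X$, a pair $(\xi,ku)$.

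Denote the coordinate functions on $\Q^X\times\Q^X$ by $\xi^-$ and $\xi^+$, and put $a^\pm:=\sum_\xi a_\xi\xi^\pm$. The cone $\pt(\Phi)$ of {\bf points} of $\Phi$ is defined by the inequalities
\[ 0\leq\xi^-\leq\xi^+\quad(\xi\in X),\qquad a^+\leq b^-\quad((a,b)\in R). \]
An {\bf open form} is a linear form $b^--a^+$ with $a,b\in\Q_{\geq0}^X$. A function on $\pt(\Phi)$ is {\bf open} if it is the minimum of a non-empty finite set of open forms. It is {\bf integral open} if these forms can be chosen with integer coefficients. The negatives of (integral) open functions are called ({\bf integral}) {\bf closed}.
\end{dfn}

Sums, minima and non-negative rational multiples of open functions are open. Every open function has a positive integer multiple which is integral. On $\pt(\Phi)$ we have $u^-=u^+$; we denote this function by $u$, and note that it is both integral open and integral closed. It vanishes only at the point $0$.

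Fragments are ordered by inclusion. If $\Phi'$ extends $\Phi$, then forgetting coordinates maps $\pt(\Phi')$ into $\pt(\Phi)$. We tacitly regard anything defined on $\pt(\Phi)$ as being defined on $\pt(\Phi')$ as well.

The next lemma plays the part of the compactness axiom for canonical extensions.

\begin{lem}\label{lem:compact}
Let $a,b\in\N^X$. If $a^+\leq b^-$ on $\pt(\Phi)$, then $a\prec b$.
\end{lem}

\begin{proof}
By Farkas' lemma, there are $k\geq1$, a sum $(a_0,b_0)$ of members of $R$, and $c,r\in\N^X$, such that
\[ k(b^--a^+)=(b_0^--a_0^+)+(c^+-c^-)+r^- \]
as linear forms. Comparing coefficients, we get $ka+c=a_0\prec b_0+r=kb+c$. Apply Lemma~\ref{lem:cuts}(1).
\end{proof}

\subsection{Interpolation}

A {\bf ladder} of length $N\geq0$ between $L$ and $U$ consists of open functions $o_k$ and closed functions $c_k$ with
\[ L\leq o_0\leq c_0\leq o_1\leq c_1\leq\dots\leq o_N\leq c_N\leq U. \]
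It is {\bf integral} if all $o_k$ and $c_k$ are.

\begin{lem}\label{lem:ladder}
Let $L$ be closed and $U$ open, with $L\leq U$ on $\pt(\Phi)$. Each of the following holds after extending $\Phi$.
\begin{enumerate}
\item If $L$ and $U$ are integral and $U\geq0$, there is $\zeta\in X$ with $L\leq\zeta^-\leq\zeta^+\leq U$.
\item There is a ladder of any prescribed length between $L$ and $U$. It can be chosen integral if $L$ and $U$ are integral.
\item If $U\geq0$ and $L\leq\theta U$ for some $0<\theta<1$, there is $\zeta\in X$ with $L\leq\zeta^-\leq\zeta^+\leq U$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $L=\max_i(a_i^+-b_i^-)$ and $U=\min_j(c_j^--d_j^+)$ with integer coefficients. By Lemma~\ref{lem:compact}, the hypotheses of Lemma~\ref{lem:cuts}(2) hold. Add the resulting $\zeta\in\Xi$ and its relations to $\Phi$.

(2) By scaling, it suffices to treat the integral case. Choose $k\in\N$ with $U+ku\geq0$, and apply (1) to $L+ku\leq U+ku$. Put $o_0:=\zeta^--ku$ and $c_0:=\zeta^+-ku$. Then repeat with $c_0$ in place of $L$.

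(3) Replacing $L$ by $\max(L,0)$, assume $L\geq0$. Choose an integer $q\geq1$ such that $qL$ and $qU$ are integral, and a positive multiple $k$ of $q$ with $(k+q)\theta\leq k$. Two applications of (1) give $\xi$ and $\eta$ with
\[ (k+q)L\leq\xi^-\leq\xi^+\leq\eta^-\leq\eta^+\leq kU. \]
Then $\xi\prec\eta$ by Lemma~\ref{lem:compact}. Add the cut $\zeta$ of Lemma~\ref{lem:cuts}(3) and its relations to $\Phi$. We obtain $(k+q)L\leq(k+1)\zeta^-$ and $k\zeta^+\leq kU$.
\end{proof}

There is an evident obstruction to the existence of an integral ladder: $L$ and $U$ may take the same non-integer value at an integer point. Almost divisibility, through part (3) above, ensures that there is no other.

\begin{prop}\label{prop:integral}
Let $L$ be closed and $U$ open, with $L\leq U$. Suppose that $U(\lambda)\in\Z$ for every integer point $\lambda\in\pt(\Phi)$ with $L(\lambda)=U(\lambda)$. Then, after extending $\Phi$, there is an integral ladder of any prescribed length between $L$ and $U$.
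\end{prop}

\begin{proof}
Put $w:=U-L$, a non-negative open function.

{\it Step 1. There are an integral closed $f$, an integral open $g$ and an integer $K\geq1$ with}
\[ L-Kw\leq f\leq L\leq U\leq g\leq U+Kw. \]
Write $L=\max_iL_i$ and $U=\min_jU_j$, where the $-L_i$ and $U_j$ are open forms. Fix $i$ and $j$. The open form $\sigma:=U_j-L_i$ is non-negative on $\pt(\Phi)$, so its zero set is a face $F$. On $F$ we have $L=U=U_j$. By $(*)$, some form $\ell$ with integer coefficients agrees with $U_j$ on $F$.

The forms which vanish on $F$ are spanned by those defining inequalities of $\pt(\Phi)$ which are equalities on $F$. Up to sign, each of these is an integral open form. Hence $\ell=U_j+\sum_kr_k\tau_k$, where $r_k\in\Q$ and the $\tau_k$ are integral open forms vanishing on $F$. For an integer $M\geq\max_k|r_k|$, the form $\ell':=\ell+M\sum_k\tau_k$ is therefore integral and open, and agrees with $U_j$ on $F$.

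By checking finitely many generators of $\pt(\Phi)$, we find an integer $M'$ with $|\ell'-U_j|\leq M'\sigma$ on $\pt(\Phi)$, and we may assume that $M'\sigma$ is integral. Then $g_{ij}:=\ell'+M'\sigma$ satisfies $U_j\leq g_{ij}\leq U_j+2M'\sigma$. Put $g:=\min_{i,j}g_{ij}$. Clearly $g\geq U$. At any point, taking $i,j$ which attain $L$ and $U$ shows that $g\leq U+K w$, provided $K$ exceeds all the numbers $2M'$. The same argument for $-U\leq-L$ produces $f$. By enlarging $K$, we also arrange that $Kw$ is integral.

{\it Step 2. After extending $\Phi$, there is an integral open $g'$ with $L\leq g'\leq U$.}

Take an integral ladder $f\leq o\leq c\leq g$. Since $c-U\leq Kw$, Lemma~\ref{lem:ladder}(3) gives an integral closed $r$ with $c-U\leq r\leq2Kw$. Thus $f-2Kw\leq o-r\leq U$. Put $K':=3K+1$ and $N:=4K'$, and take an integral ladder of length $N$ between $f-2Kw$ and $o-r$. It satisfies
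\[ U-K'w\leq o_0\leq c_0\leq\dots\leq o_N\leq c_N\leq U. \]
As $(c_N-o_0)/N\leq w/4$, Lemma~\ref{lem:ladder}(3) gives an integral closed $t$ with $(c_N-o_0)/N\leq t\leq w/2$. For $1\leq k\leq N$ we have $0\leq U-c_{k-1}\leq K'w$, and so
\[ L+t-o_k\leq U-c_{k-1}-\frac w2\leq\Big(1-\frac1{2K'}\Big)(U-c_{k-1}). \]
By the same lemma, there is an integral open $s_k$ with $L+t-o_k\leq s_k\leq U-c_{k-1}$. Put $g':=\min_k(o_k+s_k-t)$. Then $g'\geq L$, and
\[ g'\leq U-t+\min_k(o_k-c_{k-1})\leq U-t+\frac{c_N-o_0}{N}\leq U. \]

{\it Step 3.} The pair $-g'\leq-L$ again satisfies the hypothesis, because $g'$ is integral. Applying the first two steps to it, we obtain an integral closed $f'$ with $L\leq f'\leq g'$. Now apply Lemma~\ref{lem:ladder}(2) to $f'\leq g'$.
\end{proof}

\subsection{Fields of polytopes}

\begin{dfn}
A {\bf field} in $\Q^I$ over $\Phi$ is a family of non-empty bounded sets
\[ B(\lambda)=\{z\in\Q^I\mid n_k\cdot z\leq U_k(\lambda)\text{ for }k=1,\dots,r\}\qquad(\lambda\in\pt(\Phi)), \]
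where $I$ is finite, $n_k\in\Q^I$, and the $U_k$ are open functions. It is {\bf integral} if, for each integer point $\lambda$, every $n\in\Z^I$ which is constant on $B(\lambda)$ takes an integer value there.
\end{dfn}

Fourier--Motzkin elimination only forms non-negative combinations of inequalities. Hence the image of a field under a linear map is a field. In particular, for $n\in\Q^I$, the function $\max_Bn:\lambda\mapsto\max_{z\in B(\lambda)}n\cdot z$ is open, and the function $\min_Bn$ is closed. If $B$ is integral and $n\in\Z^I$, then Proposition~\ref{prop:integral} applies to the pair $\min_Bn\leq\max_Bn$.

\section{Realisation by one-dimensional complexes}\label{sec:real}

\subsection{Morphisms and stages}

The {\bf elementary pairs} of a complex $\Gamma$ are the pairs $(v,v)$ for $v\in V$, and $(\partial_0e,\partial_1e)$ and $(\partial_1e,\partial_0e)$ for $e\in E$. Two vectors $\mu,\mu'\in\Q^V$ are {\bf adjacent} if $(\mu,\mu')$ is a non-negative rational combination of elementary pairs.

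We will pass from a complex $\Gamma$ to a complex $\Gamma'$ in two ways. Each comes with a linear map $\pi:\Q^{V'}\to\Q^V$, a unital $*$-homomorphism $A_\Gamma\to A_{\Gamma'}$, and a pull-back operation $\phi\mapsto\phi'$ on functions.

\begin{enumerate}
\item A {\bf cellular map} consists of a linear map $\pi$ with $\pi v'\in\N^V$ and $d\cdot\pi v'=d'_{v'}$ for all $v'\in V'$, and an expression of each pair $(\pi\partial_0e',\pi\partial_1e')$, $e'\in E'$, as a sum of elementary pairs.

The image of $(a,f)\in A_\Gamma$ is defined as follows. At $v'$, take the direct sum of the $a_v$ with multiplicities $\pi v'$. On $e'$, take the direct sum of the terms $a_v$, $f_e(t)$ and $f_e(1-t)$ corresponding to the elementary pairs in the expression. The boundary conditions then hold up to conjugation by two fixed permutation matrices, and we conjugate by a path of unitaries joining them. Functions are pulled back by the same formulas, with sums in place of direct sums.

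\item The {\bf subdivision} of $\Gamma$ has vertex set $V\sqcup E$, where the new vertex $e$ has size $d_e$. The edge $e$ is replaced by an edge from $\partial_0e$ to $e$ and an edge from $e$ to $\partial_1e$. We put $\pi v:=v$ and $\pi e:=\frac12(\partial_0e+\partial_1e)$. Cutting each interval at $\frac12$ identifies the algebras of the two complexes, and defines the pull-back of any function with rational values at rational points. All functions used below have this property.
\end{enumerate}

In both cases, pull-back is additive, preserves $\sq$, and agrees on rank functions with the induced map of Cuntz semigroups. If $\phi$ is linear, then so is $\phi'$, and
\begin{equation}\label{eq:linear}
(\phi')^{V'}\cdot\mu=\phi^V\cdot\pi\mu .
\end{equation}

\begin{dfn}
A {\bf stage} is a triple $(\Phi,\Gamma,B)$, where $B$ is an integral field in $\Q^V$ over $\Phi$, such that any two members of $B(\lambda)$ are adjacent, and every $\mu\in B(\lambda)$ satisfies $\mu\geq0$ and $d\cdot\mu=u(\lambda)$. It is {\bf tight} if $E\neq\emptyset$ and
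\begin{enumerate}
\item[(T1)] every vertex belongs to some $B(\lambda)$, and for every edge $e$, the vectors $\partial_0e$ and $\partial_1e$ belong to a common $B(\lambda)$;
\item[(T2)] for $b,b'\in B(\lambda)$, there are $t_e\geq0$ with $b'-b=\sum_et_e\delta_e$, such that $t_e\partial_0e\leq b$ and $b+t_e\delta_e\in B(\lambda)$ for each $e$.
\end{enumerate}
A stage $(\Phi',\Gamma',B')$ {\bf refines} $(\Phi,\Gamma,B)$, along a cellular map or a subdivision, if $\Phi'$ extends $\Phi$ and $\pi B'(\lambda)\subseteq B(\lambda)$ for all $\lambda\in\pt(\Phi')$.
\end{dfn}

A stage remains a stage when $\Phi$ is extended, and (T2) is preserved too. Condition (T1) may be lost; the next subsection shows how to restore it.

\subsection{Existence of tight stages}

\begin{prop}\label{prop:tight}
Let $(\Phi,\Gamma,B)$ be a stage, and suppose that $(a_i,a_{i+1})\in R$ for $i=1,\dots,4$. Then there is a tight stage $(\Phi,\Gamma',B')$ which refines it along a cellular map, and there are $m_1,\dots,m_4\in\N^{V'}$ with
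\[ a_i^+\leq\min\nolimits_{B'}m_i\leq\max\nolimits_{B'}m_i\leq a_{i+1}^-. \]
\end{prop}

\begin{proof}
Consider the field
\[ \widetilde B(\lambda):=B(\lambda)\times\prod_{i=1}^4[a_i^+(\lambda),a_{i+1}^-(\lambda)]. \]
It is integral, because each factor is. The union $C$ of the sets $\widetilde B(\lambda)$ is a projection of a polyhedral cone, so it is itself a polyhedral cone. It is not $\{0\}$: otherwise $u$ would vanish on $\pt(\Phi)$, and Lemma~\ref{lem:compact} would give $u\prec0$.

{\it Vertices.} Let $V'$ be a finite set of non-zero generators for the monoid of integer points of $C$. Let $\tilde\pi:\Q^{V'}\to\Q^V\times\Q^4$ be the tautological map, and call its components $\pi,m_1,\dots,m_4$. Put $d'_{v'}:=d\cdot\pi v'$. This is positive, since $u(\lambda)=0$ forces $\lambda=0$ and $\widetilde B(\lambda)=\{0\}$. Define
\[ B'(\lambda):=\{b\in\Q^{V'}\mid b\geq0,\ \tilde\pi b\in\widetilde B(\lambda)\}. \]
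These sets are non-empty, and their members satisfy $d'\cdot b=u(\lambda)$. So $B'$ is a field, and it satisfies the stated inequalities.

{\it Integrality.} Let $\lambda$ be an integer point, and let $n\in\Z^{V'}$ be constant on $B'(\lambda)$. Let $F$ be the smallest face of $C$ containing $\widetilde B(\lambda)$. All members of $B'(\lambda)$ are supported on $V'\cap F$. The convex set $\widetilde B(\lambda)$ meets the relative interior of $F$, so some $b\in B'(\lambda)$ is strictly positive on $V'\cap F$.

If $r\in\ker\tilde\pi$ is supported on $V'\cap F$, then $b+\varepsilon r\in B'(\lambda)$ for small $\varepsilon$, and hence $n\cdot r=0$. Therefore $n$ induces a linear form on $\operatorname{span}F$. This form takes integer values on $V'\cap F$, which generates the integer points of $F$. By $(*)$, it extends to a form with integer coefficients. The extension is constant on $\widetilde B(\lambda)$, with value $n\cdot b$. Thus $n\cdot b\in\Z$.

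{\it Edges.} Let $D$ be the polyhedral cone of all pairs $(b,b')$ which lie in a common $B'(\lambda)$. Let $n_1,\dots,n_r$ be the vectors in a description of the field $B'$ by inequalities. Cover $D$ by the subcones on which each $n_k\cdot(b'-b)$ has a prescribed weak sign. Choose finitely many non-zero generators of each subcone, and let these be the pairs $(\partial_0e,\partial_1e)$, $e\in E'$.

The vectors $\pi\partial_0e$ and $\pi\partial_1e$ lie in a common $B(\lambda)$, so they are adjacent, and $d'\cdot\partial_0e=d'\cdot\partial_1e>0$. After scaling the generators, we may assume that they are integer vectors and that their images are sums of elementary pairs. This defines $\Gamma'$ and the cellular map. Condition (T1) holds by construction, and $E'\neq\emptyset$ because $C\neq\{0\}$.

Finally, let $b,b'\in B'(\lambda)$. Write $(b,b')=\sum_et_e(\partial_0e,\partial_1e)$ with $t_e\geq0$, using the generators of a single subcone. Then $b$ and $b'$ are adjacent, and $t_e\partial_0e\leq b$. For each $k$, the numbers $t_e\,n_k\cdot\delta_e$ have the same weak sign, so $n_k\cdot(b+t_e\delta_e)$ lies between $n_k\cdot b$ and $n_k\cdot b'$. Hence $b+t_e\delta_e\in B'(\lambda)$, which proves (T2).
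\end{proof}

\subsection{The Subdivision Theorem}

The central step is to show that a field can be lifted to a complex whose edges are half as long. We first make the polytopes thin, in the spirit of Lazar's selection theorem for Choquet simplices \cite{Lazar}. We then place enough mass on the edges to absorb the thickness which remains.

\begin{thm}[Subdivision Theorem]\label{thm:sub}
Every tight stage $(\Phi,\Gamma,B)$ is refined by a stage whose complex is the subdivision of $\Gamma$.
\end{thm}

\begin{proof}
We extend $\Phi$ finitely many times without changing the notation. Put $N:=24|E|$. For each choice of weak signs of the numbers $n\cdot\delta_e$, $e\in E$, take finitely many generators for the monoid of those $n\in\Z^V$ which have these signs. Let $H$ be the finite set of all these generators. Then every $n\in\Z^V$ has a decomposition
\begin{equation}\label{eq:conformal}
n=\sum_in_i,\qquad n_i\in H,\qquad|n\cdot\delta_e|=\sum_i|n_i\cdot\delta_e|\quad(e\in E).
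\end{equation}

{\it Step 1. There are a field $B^0\subseteq B$ and, for $n\in H$, closed functions $\omega_n$ and integral open functions $z_n$, such that}
\begin{equation}\label{eq:thin}
\omega_n\leq\max\nolimits_Bn-\min\nolimits_Bn,\qquad|n\cdot(b'-b)|\leq\frac{\omega_n(\lambda)}N,\qquad|n\cdot b-z_n(\lambda)|\leq\omega_n(\lambda)
\end{equation}
{\it for all $b,b'\in B^0(\lambda)$.}

Start with $B^0=B$, and treat the elements $n\in H$ in turn. By Proposition~\ref{prop:integral}, there is an integral ladder $z_n\leq z'_n$ between $\min_Bn$ and $\max_Bn$. By Lemma~\ref{lem:ladder}(2), there is a ladder $(o_k,c_k)$ of length $N$ between $\min_{B^0}n$ and $\max_{B^0}n$. Add the inequalities
\[ \frac1N\sum_{k=0}^{N-1}c_k\leq n\cdot b\leq\frac1N\sum_{k=1}^{N}o_k \]
to the description of $B^0$. They define a non-empty subinterval of $[o_0,c_N]$, of length at most $(c_N-o_0)/N$. The lower bound is closed and the upper bound is open, so the result is again a field. The closed function $\omega_n:=\max(c_N,z'_n)-\min(o_0,z_n)$ satisfies \eqref{eq:thin}, and this remains true when $B^0$ is made smaller.

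{\it Step 2. The mass available on an edge.} For $e\in E$, put
\[ \kappa_e(\lambda):=\max\{t\geq0\mid\text{there is }b\in B^0(\lambda)\text{ with }t\partial_0e\leq b\text{ and }b+t\delta_e\in B(\lambda)\}. \]
The pairs $(b,t)$ occurring here form a field, so $\kappa_e$ is open. For each $\lambda$, choose vectors $b_e$ which attain these maxima, and let $b_\lambda\in B^0(\lambda)$ be their average. By convexity,
\begin{equation}\label{eq:room}
\sum_et_e\partial_0e\leq b_\lambda\quad\text{and}\quad b_\lambda+\sum_et_e\delta_e\in B(\lambda)\qquad\text{whenever }0\leq t_e\leq\frac{\kappa_e(\lambda)}{|E|}.
\end{equation}

Applying (T2) to $b_\lambda$ and any $b'\in B(\lambda)$, we see that $|n\cdot(b'-b_\lambda)|\leq\sum_e|n\cdot\delta_e|\kappa_e(\lambda)$. Hence the inequalities
\begin{equation}\label{eq:kappa}
\omega_n\leq2\sum_e|n\cdot\delta_e|\,k_e\qquad(n\in H)
\end{equation}
hold for the open functions $k_e:=\kappa_e$. We now decrease these functions one edge at a time. For a fixed $e$, solve for $k_e$ in those inequalities \eqref{eq:kappa} in which it has a non-zero coefficient. The maximum of $0$ and the resulting lower bounds is a closed function $L\leq\kappa_e$. Take a ladder $L\leq o\leq c\leq\kappa_e$, replace $k_e$ by $o$, and put $\gamma_e:=2c/N$. This preserves \eqref{eq:kappa}. At the end, we have closed functions $\gamma_e$ with
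\begin{equation}\label{eq:gamma}
0\leq\gamma_e\leq\frac{2\kappa_e}N,\qquad\frac{\omega_n}N\leq\sum_e|n\cdot\delta_e|\,\gamma_e\quad(n\in H).
\end{equation}

Let $b\in B^0(\lambda)$. By \eqref{eq:conformal}, \eqref{eq:thin} and \eqref{eq:gamma}, we have $n\cdot(b-b_\lambda)\leq\sum_e|n\cdot\delta_e|\gamma_e(\lambda)$ for all $n\in\Z^V$. The right-hand side is the maximum of $n$ on the polytope $\sum_e[-\gamma_e(\lambda),\gamma_e(\lambda)]\,\delta_e$. By separation, we conclude that
\begin{equation}\label{eq:zono}
b=b_\lambda+\sum_es_e\delta_e\quad\text{for some }s\in\Q^E\text{ with }|s_e|\leq\gamma_e(\lambda).
\end{equation}

{\it Step 3. The new field.} The functions $\gamma_e\leq4\kappa_e/N$ agree only where both vanish. Proposition~\ref{prop:integral} therefore gives an integral ladder $(o_{e,k},c_{e,k})$ of length $2$ between them. The intervals
\[ I_e:=[4c_{e,1},5o_{e,2}],\qquad J_e:=[c_{e,0},2o_{e,1}] \]
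have length at least $\gamma_e$. Put $x_e:=3o_{e,1}$ and $y_e:=\kappa_e/|E|=24\kappa_e/N$. At every point, if $p_e\in I_e$, $q_e\in J_e$ and $|s_e|\leq\gamma_e$, then
\begin{equation}\label{eq:order}
0\leq q_e+s_e\leq x_e\leq p_e+s_e\leq y_e.
\end{equation}
For $b\in\Q^V$ and $p,q\in\Q^E$, define
\[ \mu(b,p,q):=b+\sum_ep_e(e-\partial_0e)+\sum_eq_e(\partial_1e-e)\in\Q^{V\sqcup E}. \]
This vector results from $b$ by moving mass $p_e$ along the first half of $e$, and mass $q_e$ along the second half. Let $B'(\lambda)$ consist of the vectors $\mu=\mu(b,p,q)$ such that
\[ b\in B^0(\lambda),\quad p_e\in I_e(\lambda),\quad q_e\in J_e(\lambda),\quad\mu\geq0,\quad\pi\mu\in B(\lambda). \]
Note that $\pi\mu=b+\sum_e\frac12(p_e+q_e)\delta_e$. By \eqref{eq:room} and \eqref{eq:order}, the last two conditions hold automatically when $b=b_\lambda$. So $B'(\lambda)$ is non-empty, and $B'$ is a field, being a linear image of one. Its members satisfy $d'\cdot\mu=d\cdot b=u(\lambda)$.

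{\it Step 4. Adjacency.} Fix $\lambda$. If $b$ is as in \eqref{eq:zono}, then $\mu(b,p,q)=\mu(b_\lambda,p+s,q+s)$. By \eqref{eq:order}, every member of $B'(\lambda)$ is thus of the form $\mu(b_\lambda,p,q)$ with $0\leq q_e\leq x_e\leq p_e\leq y_e$. This vector equals
\[ \Big(b_\lambda-\sum_ey_e\partial_0e\Big)+\sum_e\big((y_e-p_e)\partial_0e+(p_e-x_e)e\big)+\sum_e\big((x_e-q_e)e+q_e\partial_1e\big). \]
The first term is non-negative by \eqref{eq:room}, and depends only on $\lambda$. Each of the other terms distributes a fixed mass, $y_e-x_e$ or $x_e$, over the two ends of an edge of the subdivision. Two such distributions are adjacent, and hence so are any two members of $B'(\lambda)$.

{\it Step 5. Integrality.} Let $\lambda$ be an integer point, let $n'\in\Z^{V\sqcup E}$ be constant on $B'(\lambda)$, and let $n$ be its restriction to $V$. We have
\[ n'\cdot\mu(b_\lambda,p,q)=n\cdot b_\lambda+\sum_e(\alpha_ep_e+\beta_eq_e), \]
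with integers $\alpha_e,\beta_e$ such that $\alpha_e+\beta_e=n\cdot\delta_e$. Here $p_e$ and $q_e$ range freely over $I_e(\lambda)$ and $J_e(\lambda)$. These intervals have integer endpoints, so it suffices to show that $n\cdot b_\lambda\in\Z$.

If $\gamma_e(\lambda)>0$, both intervals have positive length, so $\alpha_e=\beta_e=0$ and $n\cdot\delta_e=0$. Hence $\sum_e|n\cdot\delta_e|\gamma_e(\lambda)=0$. Decompose $n$ as in \eqref{eq:conformal}. By \eqref{eq:gamma} and \eqref{eq:thin}, we get $\omega_{n_i}(\lambda)=0$ and $n_i\cdot b_\lambda=z_{n_i}(\lambda)\in\Z$ for each $i$, as required.
\end{proof}

\subsection{The range of the Cuntz semigroup}

We can now combine the results of this section.

\begin{thm}\label{thm:main}
Let $S$ be an almost divisible $\Cu$-semigroup with a unit $u$. The following are equivalent.
\begin{enumerate}
\item $S$ is a dimension $\Cu$-semigroup.
\item $S$ is unperforated, and $(S,u)\cong(\Cu(A),[1_A])$ for a separable unital C*-algebra $A$ of stable rank one.
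\item $(S,u)\cong(\Cu(A),[1_A])$, where $A$ is the limit of a sequence of unital one-dimensional noncommutative CW complexes with unital connecting maps.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (2) $\Rightarrow$ (1) is Fact~\ref{fact:sr1}.

For (3) $\Rightarrow$ (2), only unperforation needs to be checked. Suppose $ks\leq kt$ and $s'\ll s$. In the presentation of Example~\ref{exa:lim}, choose $g\prec g'$ with $s'\leq[g]$ and $[g']\ll s$. Then $k[g']\leq k[h]$ for some rank function $h$ with $[h]\leq t$. By Fact~\ref{fact:lim}, $kg\leq kh$ on some complex in the sequence. Hence $g\leq h$ there, and $s'\leq t$. It follows that $s\leq t$.

We prove (1) $\Rightarrow$ (3). The initial stage has $X=\{u\}$, $R=\{(u,u)\}$, one vertex of size $1$, no edges, and $B(\lambda)=\{u(\lambda)\}$. We repeat three operations: extend the fragment, apply Proposition~\ref{prop:tight}, and apply Theorem~\ref{thm:sub}. This produces stages $(\Phi_l,\Gamma_l,B_l)$, each refining the previous one. As $P$ is countable, we can arrange that every fragment is contained in some $\Phi_l$, and that every chain $a_1\prec\dots\prec a_5$ in $P$ is used in some application of Proposition~\ref{prop:tight}.

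Let $A:=\varinjlim A_{\Gamma_l}$, and let $P'$ be the presentation of $\Cu(A)$ from Example~\ref{exa:lim}. We identify a linear function or a rank function with its pull-backs to later complexes. We first observe that
\begin{enumerate}
\item[(a)] rank functions satisfy $g\prec h$ if and only if $g\sq h$ on $\Gamma_l$ for all large $l$.
\end{enumerate}
Indeed, suppose $g\ll h$ on $\Gamma_k$. By compactness, there is $\varepsilon>0$ such that $\sup g_e\leq\inf h_e$ on every interval of length at most $\varepsilon$. After $j$ further subdivisions, each component of the pull-back of $\phi$ is a sum of vertex values of $\phi$ and of terms $\phi_e\circ\rho$, where the range of $\rho$ is an interval of length at most $2^{-j}$. The list of terms does not depend on $\phi$. So $g\sq h$ as soon as $2^{-j}\leq\varepsilon$. The converse was noted after Fact~\ref{fact:rank}.

We will also use the following consequence of the definition of $\sq$.
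\begin{enumerate}
\item[(b)] On a fixed complex, a relation $\phi\sq\psi$ remains true if either function is replaced by one which has the same values at the vertices, and which on each edge stays between its two boundary values. This applies in particular to the linear function with these vertex values.
\end{enumerate}

For a linear function or rank function $\phi$ on $\Gamma_l$, put
\[ \phi_l^-:=\min\nolimits_{B_l}\phi^{V_l},\qquad\phi_l^+:=\max\nolimits_{B_l}\phi^{V_l}. \]
For $a\in P$ and large $l$, put $a_l^\pm:=a^\pm$. If each of $\alpha,\beta$ is such a function or an element of $P$, we define
\[ \alpha\tl\beta\iff\alpha_l^+\leq\beta_l^-\text{ on }\pt(\Phi_l)\text{ for all large }l. \]
This relation is transitive, because $\beta_l^-\leq\beta_l^+$. It has the following further properties.
\begin{enumerate}
\item[(c)] If $\phi\sq\psi$ on $\Gamma_l$, then $\phi_l^+\leq\psi_l^-$ and $\phi\tl\psi$. For $\phi^{V_l}\cdot\mu\leq\psi^{V_l}\cdot\mu'$ holds for elementary pairs $(\mu,\mu')$, hence for all adjacent pairs, and $\sq$ persists on later complexes.
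\item[(d)] If $\phi$ is linear on $\Gamma_l$ and $m\geq l$, then $\phi_l^-\leq\phi_m^-\leq\phi_m^+\leq\phi_l^+$. This follows from \eqref{eq:linear} and the definition of refinement.
\item[(e)] If stage $l$ is tight and $\phi,\psi$ are linear with $\phi_l^+\leq\psi_l^-$, then $\phi\sq\psi$ on $\Gamma_l$. This follows from (T1).
\item[(f)] On $P$, the relations $\tl$ and $\prec$ coincide. This follows from Lemma~\ref{lem:compact} and the choice of the $\Phi_l$.
\end{enumerate}

We verify the four conditions of Lemma~\ref{lem:iso}. Condition (1) follows from (a), (c) and (f). Condition (4) holds because $\alpha\mapsto\alpha_l^+$ is subadditive and $\alpha\mapsto\alpha_l^-$ is superadditive on each side.

Condition (2) holds on $P$ by (f). Suppose $g'\prec g\tl h\prec h'$ in $P'$. By interpolation in $P'$, together with (a) and (b), there are linear functions with $g'\sq\phi\sq g$ and $h\sq\psi\sq h'$ on some complex. Then $\phi\tl\psi$ by (c). By (e), we have $\phi\sq\psi$ at a sufficiently late tight stage. There $g'\sq h'$, so $g'\prec h'$.

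For condition (3), first let $a\prec b$ in $P$. Choose a chain $a=a_1\prec\dots\prec a_5=b$, and consider the tight stage at which it was used. Let $\phi_1,\dots,\phi_4$ be the linear functions with vertex values $m_1,\dots,m_4$. Then $a\tl\phi_1$ and $\phi_4\tl b$ by (d), and $\phi_1\sq\phi_2\sq\phi_3\sq\phi_4$ by (e). Let $g$ and $g'$ be the rank functions with vertex values $m_2$ and $m_3$ which, on the interior of each edge, equal the larger of their two boundary values. By (b), $\phi_1\sq g\sq g'\sq\phi_4$. Hence $a\tl g\prec g'\tl b$.

Now let $g\prec h$ in $P'$. By interpolation, (a) and (b), there are linear functions with
\[ g\sq\phi\sq\psi\sq\chi\sq h \]
on some $\Gamma_l$, where $\psi^{V_l}\in\N^{V_l}$. As $B_l$ is integral, Proposition~\ref{prop:integral} gives an integral ladder of length $1$ between the non-negative functions $\psi_l^-$ and $\psi_l^+$. Apply Lemma~\ref{lem:ladder}(1) to its members $c_0\leq o_1$. Using (c), we obtain $\zeta\in\Xi$ such that
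\[ \phi_l^+\leq\psi_l^-\leq\zeta^-\leq\zeta^+\leq\psi_l^+\leq\chi_l^- \]
holds on the points of some extension of $\Phi_l$, and therefore on $\pt(\Phi_m)$ for all large $m$. By (c) and (d), $g\tl\phi\tl\zeta\tl\chi\tl h$. Applying this argument to both halves of an interpolation $g\prec g''\prec h$, we find $g\tl\zeta\tl\zeta'\tl h$. Here $\zeta\prec\zeta'$ by (f), which completes the proof of condition (3).

Lemma~\ref{lem:iso} now gives an isomorphism $S\cong\Cu(A)$. The rank function of $1_A$ has vertex values $d$ on every complex, and $d\cdot\mu=u(\lambda)$ for $\mu\in B_l(\lambda)$. So $u\tl1_A\tl u$, and the isomorphism sends $u$ to $[1_A]$.
\end{proof}

Recall that $A$ is {\bf $\UHF$-stable} if $A\cong A\otimes\UHF$, where $\UHF=\varinjlim M_{k!}$.

\begin{cor}\label{cor:uhf}
A $\Cu$-semigroup with a unit, $(S,u)$, is isomorphic to $(\Cu(A),[1_A])$ for a separable, unital, $\UHF$-stable C*-algebra $A$ of stable rank one if and only if $S$ is a divisible dimension $\Cu$-semigroup. In that case, $A$ can be chosen to be an inductive limit of one-dimensional noncommutative CW complexes.
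\end{cor}

\begin{proof}
The Cuntz semigroup of a $\UHF$-stable algebra is unperforated and divisible \cite[Section 7.4]{APT}. Together with Fact~\ref{fact:sr1}, this proves necessity.

Conversely, a divisible semigroup is almost divisible, so we may take $A=\varinjlim A_{\Gamma_k}$ as in Theorem~\ref{thm:main}. By Fact~\ref{fact:lim}, $\Cu(A\otimes\UHF)$ is the limit of copies of $S$ along multiplication by $2,3,4,\dots$. These maps are order isomorphisms, since $S$ is divisible and unperforated. Hence $a\mapsto a\otimes1$ induces an isomorphism $\Cu(A)\cong\Cu(A\otimes\UHF)$. The algebra $A\otimes\UHF=\varinjlim A_{\Gamma_k}\otimes M_{k!}$ is as required.
\end{proof}

\begin{rem}[On nuclearity]
Condition (2) of Theorem~\ref{thm:main} does not ask for $A$ to be nuclear, or even exact. Among the separable unital algebras of stable rank one whose Cuntz semigroup is unperforated and almost divisible, the approximately subhomogeneous ones thus already exhaust the range of the invariant.
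\end{rem}

\section*{Conclusion}

We have seen that, under almost divisibility, the axioms (D1)--(D4) do for one-dimensional complexes what the axioms of a dimension group do for finite-dimensional algebras. The proof never constructs a homomorphism from the Cuntz semigroup of a building block into $S$. It works with a relation between open and closed approximations, which determines a map only in the limit.

Three cases of the range problem are not covered by our result. The first is that of semigroups which are not almost divisible. Some further axiom will be needed there, since the Cuntz semigroup of a limit of one-dimensional complexes has covering dimension at most one, in the sense of Thiel and Vilalta \cite{TV}. We do not know whether this condition suffices.

The second is that of semigroups which are only almost unperforated, as happens in the presence of torsion in $K_0$. By Theorem~\ref{thm:main}, these require other building blocks.

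The third is that of semigroups without a unit. An ideal of a semigroup as in Theorem~\ref{thm:main} is the Cuntz semigroup of the corresponding ideal of the algebra \cite[Section 5.1]{APT}. However, we used the unit to interpolate between functions of arbitrary sign, and we do not know whether every almost divisible dimension $\Cu$-semigroup occurs as such an ideal.

\end{document}
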